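\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\loc}{loc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}


\title[Singular sets for critical $p$--Laplace equations]{Solutions with prescribed singular sets for critical $p$--Laplace equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $p\in(1,n)$, we determine the singular sets of the positive solutions of $-\Delta_pu=u^{p^*-1}$ in $\R^n$ which lie just outside the energy space: they are exactly the closed sets which are not reduced to one point. In particular, Schoen's theorem on solutions of the Yamabe equation with prescribed isolated singularities holds for all $p$. It also follows that the classification of entire solutions fails as soon as $W^{1,p}_{\loc}$ is replaced by $\bigcap_{s<p}W^{1,s}_{\loc}$, where there are solutions unbounded in every open set. The proof glues infinitely many bubbles without inverting the linearized operator of a bubble.
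\end{abstract}

\maketitle

\section{Introduction and main results}\label{Sec1}

This paper deals with the problem
\begin{equation}\label{Eq1}
\left\{\begin{aligned}&-\Delta_pu=u^{p^*-1},\quad u>0\quad\text{in }\R^n,\\
&u^\theta\in D^{1,p}(\R^n)\quad\text{for all }\theta\in(1-1/p,1).
\end{aligned}\right.
\end{equation}
Here $1<p<n$, $\Delta_pu:=\divergence(|\nabla u|^{p-2}\nabla u)$, $p^*:=np/(n-p)$, and $D^{1,p}(\R^n)$ is the space of functions in $L^{p^*}(\R^n)$ with gradient in $L^p(\R^n)$. By H\"older's inequality, the second line of \eqref{Eq1} implies that $u\in W^{1,s}_{\loc}(\R^n)$ for all $s<p$ and $u\in L^s_{\loc}(\R^n)$ for all $s<p^*$. The equation is understood in the sense of distributions in the whole of $\R^n$. The \emph{singular set} of $u$ is the closed set of points in no neighborhood of which $u$ is bounded. Outside this set, $u$ is of class $C^1$.

\smallskip
We prove the following theorem.

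\begin{theorem}\label{Th}
Let $p\in(1,n)$. A closed set $\Sigma\subset\R^n$ is the singular set of a solution of \eqref{Eq1} if and only if it is not reduced to one point.

More precisely, assume that $\Sigma$ has at least two points, and let $\{\xi_i\}$ be a finite or countable dense subset of $\Sigma$. Then \eqref{Eq1} has solutions $u$ with singular set $\Sigma$, with $\int_{\R^n}u^{p^*-1}dx$ arbitrarily small, and such that
\begin{equation}\label{ThEq1}
\liminf_{x\to\xi_i}|x-\xi_i|^{\frac{n-p}{p}}u(x)>0\quad\text{for all }i.
\end{equation}
The corresponding upper limit is finite when $\xi_i$ is isolated in $\Sigma$. If $\Sigma$ is compact, then there is a constant $C$ such that for large $|x|$,
\begin{equation}\label{ThEq2}
C^{-1}|x|^{\frac{p-n}{p-1}}\le u(x)\le C|x|^{\frac{p-n}{p-1}}\quad\text{and}\quad|\nabla u(x)|\le C|x|^{\frac{1-n}{p-1}}.
\end{equation}
\end{theorem}

In case $p=2$, the construction of singular solutions goes back to Schoen~\cite{Sch}. By gluing infinite chains of spheres, he showed that any finite set with at least two points is a singular set. Mazzeo--Pacard gave another construction in~\cite{MazPac2}, and they treated submanifolds of positive dimension at most $(n-2)/2$ in~\cite{MazPac1}. Singular sets of large dimension were obtained by Pacard~\cite{Pac} for $n=4,6$ and by Chen--Lin~\cite{CheLin} for $n\ge9$. We refer to Li--Zhang~\cite{LiZha} for recent work on the singular Yamabe problem for closed sets, and to Ao--DelaTorre--Gonz\'alez--Wei~\cite{ADGW} for a construction with towers of bubbles in the fractional case.

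\smallskip
In case $p\ne2$, Yang~\cite{Yan} recently extended the analysis of isolated singularities of Caffarelli--Gidas--Spruck~\cite{CGS}. He proved that the solutions in $\R^n\setminus\{0\}$ which are singular at the origin are radial (the Fowler solutions), and that they describe the behavior near any nonremovable isolated singularity. We know of no earlier construction, for $p\ne2$, of solutions with several prescribed singular points. Theorem~\ref{Th} and \cite[Theorem~1.3]{Yan} give the following counterpart of Schoen's theorem.

\begin{corollary}\label{Cor1}
Let $p\in(1,n)$ and let $\Sigma$ be a finite set with at least two points. Then the equation $-\Delta_pu=u^{p^*-1}$ has infinitely many positive solutions in $C^1(\R^n\setminus\Sigma)$ which satisfy \eqref{ThEq2} and are asymptotic to a Fowler solution at each point of $\Sigma$.
\end{corollary}

The solutions without singularities are completely known. We denote by $U$ the radial solution with $U(0)=1$, namely
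\begin{equation}\label{Eq2}
U(y)=\big(1+k_{n,p}|y|^{\frac{p}{p-1}}\big)^{\frac{p-n}{p}}
\end{equation}
for a suitable $k_{n,p}>0$, and we call \emph{bubbles} the functions $\mu^{(p-n)/p}U((\cdot-x_0)/\mu)$. They are the extremals of the Sobolev inequality (Aubin~\cite{Aub}, Talenti~\cite{Tal}). By the works of Damascelli--Merch\'an--Montoro--Sciunzi~\cite{DMMS}, V\'etois~\cite{Vet} and Sciunzi~\cite{Sci}, they are the only positive solutions in $D^{1,p}(\R^n)$. Zhang~\cite{Zha} recently obtained the same conclusion in $W^{1,p}_{\loc}(\R^n)$. Thus $\theta=1$ in \eqref{Eq1} forces $u$ to be a bubble. Taking $\Sigma=\R^n$ in Theorem~\ref{Th}, we see that these results are sharp in the scale of Sobolev spaces.

\begin{corollary}\label{Cor2}
For every $p\in(1,n)$, the equation $-\Delta_pu=u^{p^*-1}$ has positive distributional solutions which belong to $W^{1,s}_{\loc}(\R^n)$ for all $s<p$ and are unbounded in every nonempty open set.
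\end{corollary}

The gluing constructions for $p=2$ rest on the inversion of a linearized operator. For $p\ne2$, this operator is degenerate or singular at the center of each bubble, which is where the next bubble has to be attached. We keep Schoen's general picture of infinite chains in which each bubble is balanced by the next one, but we replace the linear theory by a dynamical argument. The classification of \cite{DMMS,Vet,Sci} implies that a bubble is an attracting fixed point of a constrained iteration, and such a fixed point survives every small compact perturbation. The remaining equations are then solved by using only the signs of Pohozaev fluxes.

\smallskip
The iteration is studied in Section~\ref{Sec2} and the fluxes in Section~\ref{Sec3}. In Section~\ref{Sec4}, we solve the equation up to $n+1$ Lagrange multipliers per bubble, by means of a fixed point theorem of Horn~\cite{Hor}. In Section~\ref{Sec5}, we show that the multipliers vanish and we prove Theorem~\ref{Th}.

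\section{The bubble as an attracting fixed point}\label{Sec2}

We begin with notation and known results. We set
$$q:=p^*-1,\quad a:=\frac{n-p}{p},\quad\gamma:=\frac{n-p}{p-1},\quad\sigma:=\min(1,p-1).$$
Then $aq=n-a$, $\gamma q>n$, $\gamma-a=\gamma/p$, and $U\asymp(1+|y|)^{-\gamma}$. Unless stated otherwise, the constants $c$ and $C$ and those implicit in $\asymp$ are \emph{universal}, that is, they depend only on $n$ and $p$. The Wolff potential of a function $f\ge0$ is
$$\W f(x):=\int_0^\infty\Big(r^{p-n}\int_{B(x,r)}f\Big)^{\frac1{p-1}}\frac{dr}r.$$
The map $f\mapsto(\W f)^\sigma$ is subadditive. We refer to \cite{HKM} for the basic properties of $p$--superharmonic functions, and we use the following facts.

\begin{itemize}
\item[(F1)] If $v$ is $p$--superharmonic in $\R^n$, $\inf v=0$ and $-\Delta_pv=f$, then $v\asymp\W f$ (Kilpel\"ainen--Mal\'y~\cite{KM2}; see also \cite{PhuVer}).
\item[(F2)] A sequence of nonnegative $p$--superharmonic functions in $\R^n$ has a subsequence which converges a.e., either to $+\infty$ or to a $p$--superharmonic function~\cite{KM1}. In the second case, the $p$--Laplacians converge weakly as measures (Trudinger--Wang~\cite{TruWan}).
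\item[(F3)] Bounded weak solutions of $-\Delta_pv=f$ with $f$ bounded satisfy interior $C^{1,\alpha}$ estimates (DiBenedetto~\cite{DiB}, Tolksdorf~\cite{Tol}). In a ball, such estimates hold up to the boundary if the boundary values have H\"older continuous derivatives (Lieberman~\cite{Lie}).
\end{itemize}

Next, let $u>0$ be a $C^1$ weak solution of $-\Delta_pu=\beta u^q+h$ near the annulus $\{r\le|x-\xi|\le R\}$, where $\beta\ge0$ is a constant and $h$ is bounded. With $\nu$ the outer normal, we define
$$S:=|\nabla u|^{p-2}\nabla u\otimes\nabla u-\Big(\frac{|\nabla u|^p}{p}-\frac{\beta u^{p^*}}{p^*}\Big)\operatorname{Id},$$
$$F(r):=\int_{\partial B(\xi,r)}S\nu,\qquad P(r):=-\int_{\partial B(\xi,r)}\big(r\,\nu\cdot S\nu+au|\nabla u|^{p-2}\partial_\nu u\big).$$
The Pohozaev identities, which hold for $C^1$ solutions by \cite{DMS}, read
\begin{equation}\label{Poh}
F(r)-F(R)=\int h\,\nabla u,\qquad P(R)-P(r)=\int h\,\big((x-\xi)\cdot\nabla u+au\big),
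\end{equation}
where both integrals are over the annulus.

\smallskip
We let $\psi_0:=y\cdot\nabla U+aU$ and $\psi_l:=\partial_lU$ for $1\le l\le n$. The functions $1,U,\psi_0,\dots,\psi_n$ are linearly independent in $\{2<|y|<3\}$. We can therefore fix a smooth map $Z=(Z_0,\dots,Z_n)$, compactly supported in this annulus, such that
$$\int Z_k=\int Z_kU=0\quad\text{and}\quad\int Z_k\psi_l=\delta_{kl}.$$
For $g\in L^{p^*/q}(\R^n)$, we let $V_g$ be the minimizer of $\int(|\nabla v|^p/p-gv)$ among all $v\in D^{1,p}(\R^n)$ with $\int Zv=0$. Then
$$-\Delta_pV_g=g+c_g\cdot Z\quad\text{for some }c_g\in\R^{n+1}.$$
For $g_*:=U^q$, we have $V_{g_*}=U$ and $c_{g_*}=0$. Given $\Lambda\ge2$ and $\delta\in(0,\infty]$, we define
$$\cG_\delta:=\big\{g\,:\,g_*/\Lambda\le g\le\Lambda g_*,\ \|g-g_*\|_1\le\delta\big\}.$$
These sets are convex and weakly compact in $L^1(\R^n)$. By Rellich's theorem, a weakly convergent sequence in $\cG_\infty$ converges strongly in the dual of $D^{1,p}(\R^n)$. By uniform convexity, it follows that
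\begin{equation}\label{Cont}
g_k\rightharpoonup g\text{ in }\cG_\infty\quad\Longrightarrow\quad V_{g_k}\to V_g\text{ in }D^{1,p}(\R^n)\text{ and }c_{g_k}\to c_g.
\end{equation}

The point of our first lemma is that $K_1$ does not depend on $\Lambda$.

\begin{lemma}\label{Lem1}
There is a universal constant $K_1\ge1$ with the following property. For every $\Lambda$, there exists $\delta_0>0$ such that for all $g\in\cG_{\delta_0}$, the function $f:=g+c_g\cdot Z$ satisfies
$$0\le f\le2\Lambda g_*,\quad\int_{B(0,1)}f\ge\frac1{K_1},\quad\W f\le K_1U,\quad\text{and}\quad\frac{U}{K_1}\le V_g\le K_1U.$$
\end{lemma}

\proof[Proof of Lemma~\ref{Lem1}]
By \eqref{Cont}, $c_g$ and $\|f-g_*\|_1$ tend to $0$ uniformly as $\delta_0\to0$. This gives the first two assertions. Let $x\in\R^n$ and $\rho:=1+|x|$. We have $\int_{B(x,r)}g_*\le C\min(1,(r/\rho)^n)$. Hence, if $\delta_0$ is small in terms of $\Lambda$, then
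$$\int_{B(x,r)}|f-g_*|\le\min\big(\|f-g_*\|_1,C\Lambda(r/\rho)^n\big)\le\min\big(1,(r/\rho)^{n-1}\big).$$
Thus $\int_{B(x,r)}f\le C\min(1,(r/\rho)^{n-1})$, which gives $\W f(x)\le C\rho^{-\gamma}$. Since $B(0,1)\subset B(x,r)$ for $r\ge\rho$, we also have $\W f(x)\ge c\rho^{-\gamma}$. We conclude with (F1).
\endproof

From now on, $\Lambda\ge2K_1^q$ is a universal constant, whose value is fixed after Lemma~\ref{Lem7}. Using a normalization in the manner of Petviashvili~\cite{Pet}, we define
$$N(g,h):=\Big(\int g\Big/\int h\Big)^{\vartheta}h\quad\text{and}\quad\cT g:=N(g,V_g^q),\quad\text{where }\vartheta:=\frac{q}{q-p+1}>1.$$
We decrease $\delta_0$ so that the factor $(\int g/\int V_g^q)^\vartheta$ lies in $[2/3,3/2]$ for $g\in\cG_{\delta_0}$. Then $\cT$ maps $\cG_{\delta_0}$ into $\cG_\infty$, and by \eqref{Cont}, it sends weakly convergent sequences to sequences which converge in $L^1(\R^n)$. The next lemma says that $g_*$ attracts the approximate orbits of $\cT$.

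\begin{lemma}\label{Lem2}
If $\delta_0$ is small enough, then for every $\delta\in(0,\delta_0]$, there exist $\delta'\in(0,\delta]$, $\eta>0$ and $m\in\N$ with the following property. Assume that $g_0\in\cG_{\delta'}$, $g_1,\dots,g_l\in\cG_\delta$, $g_{l+1}\in\cG_\infty$, and
$$\|g_{k+1}-\cT g_k\|_1\le\eta\quad\text{for }0\le k\le l.$$
Then $g_{l+1}\in\cG_\delta$. If moreover $l+1\ge m$, then $g_{l+1}\in\cG_{\delta'/2}$.
\end{lemma}

\proof[Proof of Lemma~\ref{Lem2}]
For $g\in\cG_\infty$, we set
$$J(g):=\frac{\|U\|_{p^*}}{\|\nabla U\|_p}-\frac{\|V_g\|_{p^*}}{\|\nabla V_g\|_p}\ge0.$$
By \eqref{Cont} and weak compactness, $J$ is uniformly continuous for the $L^1$--norm. We claim that for $g\in\cG_{\delta_0}$,
\begin{equation}\label{Lem2Eq1}
J(\cT g)\le J(g),\quad\text{with equality only if }\cT g=g_*.
\end{equation}
Let $v:=V_g$ and $w:=V_{v^q}$, so that $V_{\cT g}$ is a multiple of $w$. Testing the equation of $w$ with $v$ and with $w$ gives
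$$\|v\|_{p^*}^{p^*}\le\|\nabla w\|_p^{p-1}\|\nabla v\|_p\quad\text{and}\quad\|\nabla w\|_p^p\le\|v\|_{p^*}^q\|w\|_{p^*},$$
and the inequality in \eqref{Lem2Eq1} follows. In case of equality, $w$ is a positive multiple of $v$, so that $-\Delta_pv=\beta v^q+b\cdot Z$ for some $\beta>0$ and $b\in\R^{n+1}$. We apply \eqref{Poh} with $\xi=0$, letting $r\to0$ and letting $R\to\infty$ along a sequence on which the fluxes tend to $0$. Such a sequence exists since $v\in D^{1,p}(\R^n)$. We obtain
$$\int(b\cdot Z)\nabla v=0\quad\text{and}\quad\int(b\cdot Z)(y\cdot\nabla v+av)=0.$$
For small $\delta_0$, the function $v$ is close to $U$, so the matrix of this linear system is close to the identity and $b=0$. By the classification of \cite{DMMS,Vet,Sci} (and \cite{CGS} for $p=2$), $v$ is a multiple of a bubble, and this bubble is close to $U$. Since $\int Zv=0$, the inverse function theorem gives $v=tU$ for some $t>0$. Then $g=t^{p-1}g_*-c_g\cdot Z$ and $\int g=t^{p-1}\int g_*$. By the choice of $\vartheta$, we get $\cT g=g_*$. This proves \eqref{Lem2Eq1}.

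By \eqref{Lem2Eq1} and weak compactness, for every $s>0$ there exists $\omega(s)>0$ such that for $g\in\cG_{\delta_0}$,
\begin{equation}\label{Lem2Eq2}
\|\cT g-g_*\|_1\ge s\quad\Longrightarrow\quad J(\cT g)\le J(g)-\omega(s).
\end{equation}
In particular, $J(g)<\omega(s)$ implies $\|\cT g-g_*\|_1<s$. We choose $\delta'\le\delta$ such that $J<\omega(\delta/2)$ on $\cG_{\delta'}$, and $\delta''\le\delta'/2$ such that $J<\omega(\delta'/4)$ on $\cG_{\delta''}$. We then choose $\eta\le\delta''/2$ such that $J$ varies by at most $\omega(\delta''/2)/2$ between points at distance at most $\eta$. By \eqref{Lem2Eq2}, at each step,
$$\text{either}\quad g_{k+1}\in\cG_{\delta''}\quad\text{or}\quad J(g_{k+1})\le J(g_k)-\omega(\delta''/2)/2.$$
Hence $J(g_k)<\omega(\delta/2)$ for all $k$, which gives $g_{l+1}\in\cG_\delta$. Since $J\ge0$, the first alternative occurs within a bounded number of steps. From then on $J(g_k)<\omega(\delta'/4)$, and so $g_{k+1}\in\cG_{\delta'/2}$.
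\endproof

The last lemma of this section will control the influence of the other bubbles. We metrize local convergence in measure by
$$d(v,w):=\int\min(|v-w|,1)\,g_*,$$
and we write $\W_1$ for the part of the Wolff potential which corresponds to $r\ge1$.

\begin{lemma}\label{Lem3}
Let $g_k\in\cG_{\delta_0}$ and $|z_k|\le1$, and let $v_k\in D^{1,p}(\R^n)$ satisfy $-\Delta_pv_k=f_k\ge0$. Set $h_k:=|f_k-g_k-c_{g_k}\cdot Z|$. If $\W_1h_k(z_k)\to0$, then $d(v_k,V_{g_k})\to0$.
\end{lemma}

\proof[Proof of Lemma~\ref{Lem3}]
We may pass to subsequences and assume that $g_k\rightharpoonup g$. The hypothesis implies that $h_k\to0$ in $L^1_{\loc}(\R^n)$ and that $\W_1h_k\to0$ locally uniformly. In $B(0,R)$, the function $(\W h_k-\W_1h_k)^{p-1}$ is bounded by a constant times the maximal function of $h_k\mathbf 1_{B(0,R+1)}$. Hence we may assume that $\W h_k\to0$ a.e. By (F1) and Lemma~\ref{Lem1}, we have $v_k\le C(U+\W h_k)$. By (F2), we may assume that $v_k$ converges a.e. to a $p$--superharmonic function $v$ such that $0\le v\le CU$ and $-\Delta_pv=g+c_g\cdot Z$. Being bounded, $v$ is a weak solution. Since $v$ and $V_g$ tend to $0$ at infinity, the comparison principle gives $v=V_g$. We conclude with \eqref{Cont}.
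\endproof

\section{Flux estimates along a tower of bubbles}\label{Sec3}

We first estimate the fluxes through a neck. We use the following refinement of the theorem of Kichenassamy--V\'eron~\cite{KicVer}, for which we refer to Yang~\cite[Lemma~2.4]{Yan}. If $v$ is positive and $p$--harmonic in a punctured ball centered at $0$, and is unbounded near $0$, then there exist $\alpha>0$ and $b\in\R$ such that, with $\beta=0$,
\begin{equation}\label{Pole}
v(y)=\alpha|y|^{-\gamma}+b+o(1)\ \text{ as }y\to0,\quad\text{and}\quad P(r)=a\,|\mathbb S^{n-1}|\,(\gamma\alpha)^{p-1}\,b.
\end{equation}

\begin{lemma}\label{Lem4}
Let either $\Gamma(y):=|y|^{-\gamma}+1$, or $\Gamma(y):=|y|^{-\gamma}+|y-y_0|^{-\gamma}$ with $|y_0|=2$. For every $K\ge1$, there exist $L\ge2$ and $\eta>0$ with the following property. Let $A,r>0$ be such that $\eps:=A^pr^{n-p}\le\eta$. Assume that $-\Delta_pu=u^q$ and
$$\Gamma(y)/K\le u(\xi+ry)/A\le K\,\Gamma(y)$$
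on the set of points $\xi+ry$ such that $|y|<1/\eta$ and $y$ is at distance more than $\eta$ from the poles of $\Gamma$. Then
$$\eps/L<P(r)<L\eps\quad\text{and}\quad r|F(r)|\le L\eps.$$
\end{lemma}

\proof[Proof of Lemma~\ref{Lem4}]
The function $u(\xi+r\,\cdot)/A$ solves $-\Delta_pv=\eps^{1/a}v^q$, and its fluxes through the unit sphere are $P(r)/\eps$ and $rF(r)/\eps$. Consider a sequence of such functions with $\eta\to0$. By (F3), a subsequence converges in $C^1_{\loc}$, away from the poles, to a $p$--harmonic function $v$ with $\Gamma/K\le v\le K\Gamma$. It suffices to prove that $b>0$ in \eqref{Pole}.

Comparing $v$ with $(\alpha-s)|y|^{-\gamma}-s$ and letting $s\to0$, we obtain $v\ge\alpha|y|^{-\gamma}$. These two functions are not identical, because $v\ge\Gamma/K$. At a contact point their common gradient would not vanish, so that the linear strong maximum principle would apply to their difference. Hence there is no contact point, and $v\ge\alpha|y|^{-\gamma}+b'$ on the unit sphere for some $b'>0$. Comparing $v$ with $(\alpha-s)|y|^{-\gamma}+b'$ in the unit ball, we get $b\ge b'$.
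\endproof

The next lemma gives the direction of the force between a bubble and a concentrated source which sits away from its center. This is the only place where we linearize at $U$, and we do so in a region where $\nabla U\ne0$. We set $\varphi(s):=\min(s,2)^q$.

\begin{lemma}\label{Lem5}
For every $K\ge1$, there exists $\eta\in(0,1/4)$ with the following property. Let $|z|=1$, and let $v>0$ be $p$--superharmonic in $B(z,1/2)$, of class $C^1$ outside $z$, and such that $v(y)\to\infty$ as $y\to z$. Assume that $-\Delta_pv=f\ge\varphi(v)$, that $f=v^q$ and $v\le K$ outside $B(z,\eta)$, and that
$$\int_{B(z,1/2)}\min(|v-U|,1)\le\eta\quad\text{and}\quad M:=\int_{B(z,\eta)}\big(f-\varphi(v)\big)>0.$$
Then the flux $F$ of $v$ through $\partial B(z,r)$, for $\eta<r<1/2$, satisfies $F\cdot z\ge\eta M$.
\end{lemma}

\proof[Proof of Lemma~\ref{Lem5}]
Let $\cA$ be the Hessian of $|\cdot|^p/p$ at $\nabla U$, and let $\cL h:=-\divergence(\cA\nabla h)-qU^{q-1}h$. This operator has smooth coefficients and is uniformly elliptic in $B(z,1/2)$. We fix a ball $B:=B(z,\rho)$, of small universal radius, such that $\cL$ is coercive on $H^1_0(B)$ and such that $U$ is the only positive solution of
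\begin{equation}\label{Lem5Eq1}
-\Delta_pw=\varphi(w)\ \text{ in }B,\qquad w=U\ \text{ on }\partial B.
\end{equation}
To see that this is possible, note that by (F3), the functions $(w(z+\rho y)-U(z))/\rho$ converge to $\nabla U(z)\cdot y$ in $C^1(\overline{B(0,1)})$ as $\rho\to0$, uniformly over all such solutions $w$. Thus $w-U$ solves a uniformly elliptic linear equation with bounded coefficients, and it vanishes for small $\rho$ by Poincar\'e's inequality.

Suppose that the lemma fails along a sequence $v_k$ with $\eta_k\to0$. After a rotation, $z$ is fixed. By (F3), $v_k\to U$ in $C^{1,\alpha}_{\loc}(B(z,1/2)\setminus\{z\})$ for some $\alpha>0$. Starting from the $p$--harmonic extension of $v_k|_{\partial B}$, monotone iteration produces a solution $w_k$ of $-\Delta_pw_k=\varphi(w_k)$ in $B$ with $w_k=v_k$ on $\partial B$. Each iterate lies below $v_k$, by comparison in $B$ minus a small ball around $z$. Hence $w_k\le v_k$. By (F3) and the uniqueness for \eqref{Lem5Eq1}, we have $w_k\to U$ in $C^{1,\alpha}(\overline B)$, possibly with a smaller $\alpha$. In particular, $-\Delta_pw_k=w_k^q$ in $B$ for large $k$, and so the flux $F$ of $w_k$ vanishes.

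The function $h_k:=v_k-w_k$ is nonnegative and vanishes on $\partial B$. On each compact subset of $\overline B\setminus\{z\}$ and for large $k$, it solves a linear equation whose coefficients converge in a H\"older norm to those of $\cL$. Moreover,
$$-\int_{\partial B(z,\rho/2)}\big(|\nabla v_k|^{p-2}\nabla v_k-|\nabla w_k|^{p-2}\nabla w_k\big)\cdot\nu=\int_{B(z,\rho/2)}\big(f_k-\varphi(w_k)\big)\ge M_k.$$
Let $\tau_k$ be the maximum of $h_k$ on $\partial B(z,\rho/2)$. Harnack's inequality and Schauder estimates give
\begin{equation}\label{Lem5Eq2}
0<M_k\le C\tau_k.
\end{equation}
By coercivity, $h_k\le C\tau_k$ in $B\setminus B(z,\rho/2)$. Therefore, up to a subsequence, $h_k/\tau_k$ converges in $C^1_{\loc}(\overline B\setminus\{z\})$ to a positive solution $h$ of $\cL h=0$ in $B\setminus\{z\}$ which vanishes on $\partial B$. By B\^ocher's theorem (see \cite{GilSer}), $h$ is $\kappa$ times the Green's function of $\cL$ with pole $z$, for some $\kappa>0$.

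We now subtract the fluxes of $v_k$ and $w_k$. With $X:=|\nabla U|^{p-2}\nabla U$, we obtain, for every $s\in(0,\rho)$,
$$\lim_{k\to\infty}\frac{F_k}{\tau_k}=\int_{\partial B(z,s)}\Big((\cA\nabla h\cdot\nu)\nabla U+(X\cdot\nu)\nabla h-(X\cdot\nabla h)\nu+U^qh\,\nu\Big).$$
Let $s\to0$, and recall that $|\nabla h|=O(s^{1-n})$ and $h=o(s^{1-n})$ on $\partial B(z,s)$. The first term contributes $-\kappa\nabla U(z)$, and the last one contributes $0$. In the two middle terms, we may replace $X$ by $X(z)$ with an error $O(s)$. They then cancel, as one sees by extending $h$ smoothly inside the sphere and applying the divergence theorem. Hence
$$\lim_{k\to\infty}F_k\cdot z/\tau_k=-\kappa\nabla U(z)\cdot z>0.$$
Together with \eqref{Lem5Eq2}, this contradicts $F_k\cdot z<\eta_kM_k$.
\endproof

A \emph{tower} at a point $\xi$ is given by scales $\mu_j>0$ and offsets $z_j\in\overline{B(0,1)}$, $j\ge1$, such that
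$$e_j:=(\mu_{j+1}/\mu_j)^a\le1/2.$$
We set $x_j:=\xi-\mu_jz_j$. For a function $u$ and a density $g$, we write
$$\widetilde u_j(y):=\mu_j^a\,u(x_j+\mu_jy)\quad\text{and}\quad[g]_j(x):=\mu_j^{a-n}\,g\big((x-x_j)/\mu_j\big).$$
We let $U_j$ be the bubble with center $x_j$ and scale $\mu_j$, so that $U_j^q=[g_*]_j$, and we set $\cB:=\sum_jU_j$. We have $U_j\asymp\min(\mu_j^{-a},\mu_j^{\gamma-a}|x-\xi|^{-\gamma})$. In this minimum, the first term increases geometrically in $j$ and the second one decreases geometrically. Therefore
\begin{equation}\label{Geom}
\sum_jU_j^s\asymp\max_jU_j^s\asymp\cB^s\quad\text{for }s\in\{\sigma,1,q\},
\end{equation}
and the same is true of a truncated tower. Note also that $[Z]_j$ is supported in $\{\mu_j<|x-\xi|<4\mu_j\}$.

\begin{lemma}\label{Lem6}
For every $K\ge1$, there exist $L\ge2$ and $\eta\in(0,1/2)$ with the following property. Consider a tower and vectors $c_l\in\R^{n+1}$ such that $e_l\le\eta$ and $|c_l|\le\eta$ for all $l$. Let $j\ge1$, and let $u$ be a $p$--superharmonic function such that $d(\widetilde u_j,U)\le\eta$ and
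$$\cB/K\le u\le K\cB\quad\text{and}\quad-\Delta_pu=\Big(u^q+\sum_l[c_l\cdot Z]_l\Big)_+\quad\text{in }B(\xi,4\mu_j).$$
Then the positive part may be omitted, and the fluxes $P_j:=P(\mu_j/2)$ and $F_j:=F(\mu_j/2)$ satisfy
\begin{gather}
e_j/L\le P_j\le Le_j,\qquad\mu_{j+1}|F_j|\le Le_j^{1+1/\gamma},\label{Lem6Eq1}\\
\mu_jF_j\cdot z_j\ge e_j/L\quad\text{if }|z_j|=1.\label{Lem6Eq2}
\end{gather}
\end{lemma}

\proof[Proof of Lemma~\ref{Lem6}]
For small $\eta$, the lower bound on $u$ gives $\sum_l|[c_l\cdot Z]_l|\le u^q/2$. Let $A:=\mu_j^{-a}$, and define $r$ by $r^\gamma=\mu_{j+1}^{\gamma-a}\mu_j^a$. Then
$$A^pr^{n-p}=e_j,\qquad r/\mu_j=e_j^{1/(n-p)},\qquad\mu_{j+1}/r=e_j^{1/\gamma}.$$
In the annulus $\{4\mu_{j+1}<|x-\xi|<\mu_j\}$, we have $-\Delta_pu=u^q$, the fluxes are constant, and $\cB(\xi+ry)\asymp A(1+|y|^{-\gamma})$. Thus \eqref{Lem6Eq1} follows from Lemma~\ref{Lem4}.

For \eqref{Lem6Eq2}, we apply Lemma~\ref{Lem5} to $v=\widetilde u_j$ and $z=z_j$. Outside any fixed ball around $z_j$, we have $f=v^q$ and $v\le CK$ in $B(z_j,1/2)$ once $\eta$ is small. On the ball which corresponds to $B(\xi,4\mu_{j+1})$, whose radius is $4e_j^{1/a}$, we have $v\ge c/(Ke_j)$. On this ball we therefore have $f-\varphi(v)\ge v^q/4$ for small $\eta$. Hence $f\ge\varphi(v)$ throughout $B(z_j,1/2)$, and $M\ge cK^{-q}e_j^{n/a-q}=cK^{-q}e_j$.
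\endproof

\section{An approximate problem}\label{Sec4}

In this section and the next one, $\xi_1,\xi_2,\dots$ is a finite or infinite sequence of distinct points. After a dilation, we assume that $|\xi_1-\xi_2|=2$. We place a tower at each $\xi_i$, and we add the index $i$ to the notation of Section~\ref{Sec3}. The tower at $\xi_i$ is governed by two constants $T_i\ge2$ and $\lambda_i\in(0,1)$, with $T_1=T_2$ and $\lambda_1=\lambda_2$. We set
$$\eps_i:=\lambda_i^\gamma\ \text{ if }i\le2,\qquad\eps_i:=\lambda_i^a\ \text{ if }i\ge3.$$
The first scale is $\mu_{i1}:=\lambda_i$, and the \emph{parameters} of the tower are
$$z_{ij}\in\overline{B(0,1)}\quad\text{and}\quad e_{ij}\in[\eps_i/T_i,T_i\eps_i],\qquad j\ge1.$$
The constants are chosen in the order $T_1,\lambda_1,T_3,\lambda_3,T_4,\lambda_4,\dots$ The values of the $T_i$ are given in Section~\ref{Sec5}. \emph{Every condition on $\lambda_i$ below only requires $\lambda_i$ to be small in terms of the points and of the constants chosen before it.} The first such condition is $T_i\eps_i\le1/2$.

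We set $Q_i:=\sum_jU_{ij}^q$ and $w(x):=\lambda_1^{\gamma-a}(1+|x-\xi_1|)^{-\gamma}$, so that $w\le1$ and $w\le C\cB_1$. For $i\le2$, we let $\Theta_i:=0$. For $i\ge3$, we let
$$\Omega_i:=B\big(\xi_i,\lambda_i^{1/(2p)}\big)\quad\text{and}\quad\Theta_i:=\Lambda H_i^q\,\mathbf 1_{\Omega_i}.$$
In all cases, $E_i:=2\Lambda Q_i+\Theta_i$. The constant $H_i\ge1$ depends only on the previous towers. It is chosen so that, for all values of their parameters,
\begin{equation}\label{EqH}
\W\Big(\sum_{k<i}E_k\Big)\le H_i,\quad\sum_{k<i}Q_k\le H_i^q,\quad\text{and}\quad w\ge\frac1{H_i}\quad\text{in }B(\xi_i,d_i),
\end{equation}
where $d_i:=\min(1,\min_{k<i}|\xi_i-\xi_k|)/4$. For $i\ge3$, we take $\lambda_i\le2^{-i}\lambda_1$ so small that $\Omega_i\subset B(\xi_i,d_i)$ and that, for all values of the parameters,
\begin{equation}\label{Small}
\begin{aligned}
&\W E_i\le2^{-i/\sigma}w\quad\text{and}\quad Q_i\le2^{-i}w^q\quad\text{in }\R^n\setminus\Omega_i,\\
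&\W\Theta_i\le2^{-i/\sigma}w\quad\text{in }\R^n,\qquad\|\Theta_i\|_{p^*/q}\le2^{-i}\lambda_1.
\end{aligned}
\end{equation}
This is possible because $\W Q_i\le C\cB_i\le C\lambda_i^{\gamma/p}|x-\xi_i|^{-\gamma}$, by Lemma~\ref{Lem1} and \eqref{Geom}.

\smallskip
We now fix $I\ge2$ and keep only the towers $i\le I$. We set $Q:=\sum_iQ_i$ and $\Theta:=\sum_i\Theta_i$. For the moment, we also keep only the bubbles $j\le j_{\max}$ in each tower, and we truncate $\cB_i$ and $Q_i$ accordingly. Given parameters, functions $g_{ij}\in\cG_{\delta_0}$, and a function $\zeta$ with $|\zeta|\le\Theta$, we write $c_{ij}:=c_{g_{ij}}$ and we let $u\in D^{1,p}(\R^n)$ be the solution of
\begin{equation}\label{Equ}
-\Delta_pu=f:=\Big(\sum_{i,j}[g_{ij}+c_{ij}\cdot Z]_{ij}+\zeta\Big)_+.
\end{equation}

\begin{lemma}\label{Lem7}
There are universal constants $K_2,K_3\ge1$, independent of $\Lambda$, such that if $\lambda_1$ is small, then
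\begin{equation}\label{Bounds}
\begin{aligned}
&u\ge\cB_i/K_2&&\text{in }\R^n,\text{ for all }i,\\
&u\le K_2(\cB_1+\cB_2)&&\text{outside }\textstyle\bigcup_{k\ge3}\Omega_k,\\
&u\le K_2(\cB_i+H_i)&&\text{in }\Omega_i\setminus\textstyle\bigcup_{k>i}\Omega_k,\text{ for all }i\ge3.
\end{aligned}
\end{equation}
Moreover, at each point, either $1/K_3\le u^q/Q\le K_3$, or the point belongs to some $\Omega_i$ and $\max(u^q,Q)\le K_3H_i^q$.
\end{lemma}

\proof[Proof of Lemma~\ref{Lem7}]
Let $f_i:=\sum_j[g_{ij}+c_{ij}\cdot Z]_{ij}$. Then $f\le\sum_i(f_i+\Theta_i)$ and $f_i+\Theta_i\le E_i$. By Lemma~\ref{Lem1}, \eqref{Geom} and subadditivity, we have $\W f_i\le C\cB_i$ with $C$ independent of $\Lambda$. The upper bounds in \eqref{Bounds} now follow from (F1), \eqref{EqH} and \eqref{Small}. By Lemma~\ref{Lem1}, H\"older's inequality and \eqref{Small},
$$\int_{B(x_{ij},\mu_{ij})}f\ge\big(K_1^{-1}-C\lambda_1\big)\mu_{ij}^a.$$
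Hence $\W f\ge cU_{ij}$, and the lower bound follows from (F1) and \eqref{Geom}.

Outside $\bigcup_k\Omega_k$, both $u^q$ and $Q$ are comparable to $(\cB_1+\cB_2)^q$. In $\Omega_i\setminus\bigcup_{k>i}\Omega_k$, both lie between $c\cB_i^q$ and $C(\cB_i+H_i)^q$. This gives the first alternative where $\cB_i\ge H_i$, and the second one elsewhere.
\endproof

We now fix $\Lambda:=2\max(K_1^q,K_3)$. We let $\chi$ be the projection of $u^q/Q$ onto the interval $[2/\Lambda,\Lambda/2]$. By Lemma~\ref{Lem7},
\begin{equation}\label{Chi}
|u^q-\chi Q|\le\Theta,\quad\text{and hence}\quad u^q\le\Lambda Q+\Theta.
\end{equation}

Let $K_4\ge1$ be a universal upper bound of $2K_2\,\mu_j^a\cB(x_j+\mu_jy)$ for $2<|y|<3$, valid for every tower. With $\overline u_{ij}:=\min(\widetilde u_{ij},K_4)$, we define
$$G_{ij}:=\int(c_{ij}\cdot Z)\,\nabla\overline u_{ij}\quad\text{and}\quad D_{ij}:=\int(c_{ij}\cdot Z)\big((y-z_{ij})\cdot\nabla\overline u_{ij}+a\overline u_{ij}\big).$$
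The derivatives are understood in the sense of distributions, so these quantities are continuous under convergence in measure of $\widetilde u_{ij}$. We let $L_*$ and $\eta_*$ be the constants of Lemma~\ref{Lem6} for $K=2K_2$. If $\overline u_{ij}$ is replaced by $U$, then $(D_{ij}+z_{ij}\cdot G_{ij},G_{ij})$ equals $c_{ij}$. Hence, after decreasing $\eta_*$,
\begin{equation}\label{Inv}
d(\widetilde u_{ij},U)\le\eta_*,\quad G_{ij}=0,\quad D_{ij}=0\quad\Longrightarrow\quad c_{ij}=0.
\end{equation}
We require that $T_i\eps_i\le\eta_*$. Finally, we write $\Pi$ for the nearest point projection onto the range of a parameter.

\smallskip
An \emph{equilibrium of order $I$} consists of parameters $z_{ij},e_{ij}$ and vectors $c_{ij}$, for $i\le I$ and all $j\ge1$, and of a $p$--superharmonic function $u$. We require that \eqref{Bounds} and the inequality $u^q\le\Lambda Q+\Theta$ hold a.e., that $|c_{ij}|+d(\widetilde u_{ij},U)\le\eta_*$, and that
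\begin{gather}
-\Delta_pu=\Big(u^q+\sum_{i,j}[c_{ij}\cdot Z]_{ij}\Big)_+\quad\text{in }\R^n,\label{Equil1}\\
z_{ij}=\Pi(z_{ij}-G_{ij})\quad\text{and}\quad e_{ij}=\Pi\Big(e_{ij}+\sum_{l\le j}D_{il}\Big).\label{Equil2}
\end{gather}

To construct equilibria, we use the following theorem of Horn~\cite{Hor}. Let $S_0\subset S_1\subset S_2$ be nonempty convex subsets of a Banach space, with $S_0$ and $S_2$ closed and $S_1$ open in $S_2$. Let $\Phi$ be a continuous, compact map from $S_2$ into the space. If, for some $m$, we have $\Phi^k(S_1)\subset S_2$ for all $k\le m$ and $\Phi^m(S_1)\cup\Phi^{m+1}(S_1)\subset S_0$, then $\Phi$ has a fixed point in $S_0$.

\begin{lemma}\label{Lem8}
If the $\lambda_i$ are small enough, then there is an equilibrium of order $I$ for every $I\ge2$.

Moreover, consider a sequence of equilibria of order $I+1$ along which $\lambda_{I+1}\to0$, all previous constants being fixed. Then a subsequence converges to an equilibrium of order $I$, in the sense that $z_{ij}$, $e_{ij}$ and $c_{ij}$ converge for all $i\le I$ and $j\ge1$, and $u$ converges in $C^1_{\loc}(\R^n\setminus\{\xi_1,\dots,\xi_{I+1}\})$.
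\end{lemma}

\proof[Proof of Lemma~\ref{Lem8}]
We fix $\delta\le\delta_0$ such that $|c_g|+d(V_g,U)\le\eta_*/2$ on $\cG_\delta$, and we let $\delta'$, $\eta$ and $m$ be as in Lemma~\ref{Lem2}. We first consider truncated towers. Let $S_2$ be the set of all families $(g_{ij},\zeta,z_{ij},e_{ij})$ with $g_{ij}\in\cG_\delta$ and $|\zeta|\le\Theta$, the functions being measured in $L^1(\R^n)$. Let $S_1$ and $S_0$ be the subsets defined by $\|g_{ij}-g_*\|_1<\delta'$ and by $\|g_{ij}-g_*\|_1\le\delta'/2$, respectively. With $u$ as in \eqref{Equ}, we define a map $\Phi$ on $S_2$ by
\begin{align*}
g'_{ij}&:=N\big(g_{ij},\chi(x_{ij}+\mu_{ij}\,\cdot)\,g_*\big),&\zeta'&:=u^q-\chi Q,\\
z'_{ij}&:=\Pi(z_{ij}-G_{ij}),&e'_{ij}&:=\Pi\Big(e_{ij}+\sum_{l\le j}D_{il}\Big).
\end{align*}
By \eqref{Chi}, we have $|\zeta'|\le\Theta$. Since there are finitely many bubbles, $f$ and $u$ are uniformly bounded on $S_2$, and $f$ depends continuously on the data in $L^{p^*/q}(\R^n)$. By (F3) and dominated convergence, $\Phi$ is continuous and compact.

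We claim that if $\lambda_i$ is small, then for all $j$ and at all points of $S_2$,
\begin{equation}\label{Lem8Eq1}
g'_{ij}\in\cG_\infty,\qquad\|g'_{ij}-\cT g_{ij}\|_1\le\eta,\qquad d(\widetilde u_{ij},V_{g_{ij}})\le\eta_*/2.
\end{equation}
Define $h$ by $[h]_{ij}=\sum_kE_k-2\Lambda U_{ij}^q$. In the variable $y=(x-x_{ij})/\mu_{ij}$, the rescaled density $f$ differs from $g_{ij}+c_{ij}\cdot Z$ by at most $h$, and the rescaled density $Q$ differs from $g_*$ by at most $h$. We estimate $\W_1h(z_{ij})$ by using the subadditivity of $\W_1^\sigma$.
\begin{itemize}
\item A bubble $(i,l)$ with $l<j$ contributes at most $C(\mu_{ij}/\mu_{il})^a\le C(T_i\eps_i)^{j-l}$.
\item A bubble $(i,l)$ with $l>j$ has rescaled mass $C(\mu_{il}/\mu_{ij})^a$, and so it contributes at most $C(T_i\eps_i)^{(l-j)/(p-1)}$.
\item The rest contributes at most $\mu_{ij}^a\W(\Theta_i+\sum_{k\ne i}E_k)(\xi_i)$. By \eqref{EqH} and \eqref{Small}, this is at most $C\lambda_i^aH_i$, where we set $H_1=H_2=1$.
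\end{itemize}
Hence $\W_1h(z_{ij})\to0$ as $\lambda_i\to0$. The convergence is uniform with respect to $j$, $j_{\max}$, $I$, the point of $S_2$, and the constants of the later towers. By Lemma~\ref{Lem3}, we get $d(\widetilde u_{ij},V_{g_{ij}})\to0$. We also have $h\to0$ in $L^1_{\loc}(\R^n)$, and $2/\Lambda\le V_{g_{ij}}^q/g_*\le\Lambda/2$. Therefore $\chi(x_{ij}+\mu_{ij}\,\cdot)g_*-V_{g_{ij}}^q\to0$ in $L^1(\R^n)$, by dominated convergence. In particular, the normalizing factor in $g'_{ij}$ lies in $[1/2,2]$ for small $\lambda_i$. This proves \eqref{Lem8Eq1}.

By \eqref{Lem8Eq1} and Lemma~\ref{Lem2}, Horn's theorem applies, and $\Phi$ has a fixed point. At this point, $g_{ij}=\kappa\,\chi(x_{ij}+\mu_{ij}\,\cdot)g_*$, where $\kappa$ is the normalizing factor. Integrating this identity gives $\kappa=\kappa^\vartheta$, and so $\kappa=1$. Hence
$$\sum_{i,j}[g_{ij}]_{ij}+\zeta=\chi Q+\zeta=u^q.$$
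Thus the fixed point has all the properties of an equilibrium, for the truncated towers.

We now let $j_{\max}\to\infty$. Along a subsequence, all the $z_{ij}$, $e_{ij}$ and $c_{ij}$ converge. Since $\int U_{ij}^q=C\mu_{ij}^a$ decays geometrically in $j$, the functions $Q$ converge in $L^1(\R^n)$. By (F2), we may assume that $u$ converges a.e. The right-hand side of \eqref{Equil1} is bounded by $CQ+\Theta$, so it converges in $L^1(\R^n)$, and \eqref{Equil1} passes to the limit by (F2). The other conditions are preserved under convergence a.e. The limit is therefore an equilibrium.

The same argument proves the second assertion, because $Q_{I+1}+\Theta_{I+1}\to0$ in $L^1(\R^n)$ and $\Omega_{I+1}$ shrinks to a point. The $C^1$ convergence follows from \eqref{Bounds} and (F3).
\endproof

\section{Proof of Theorem~\ref{Th}}\label{Sec5}

It remains to show that the projections in \eqref{Equil2} are inactive. Given an equilibrium, we say that $(i,j)$ is \emph{free} if $|z_{ij}|<1$ and $\eps_i/T_i<e_{ij}<T_i\eps_i$. By \eqref{Equil2} and \eqref{Inv},
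\begin{equation}\label{Free}
(i,1),\dots,(i,j)\text{ are free}\quad\Longrightarrow\quad D_{ij}=0\ \text{ and }\ c_{ij}=0.
\end{equation}
We set $r_{ij}:=\mu_{ij}/2$ for $j\ge1$, $r_{i0}:=1$ for $i\le2$, and $r_{i0}:=\lambda_i^{1/p}$ for $i\ge3$. For small $\lambda_i$, we have $4\mu_{i,j+1}<r_{ij}$. We let $P_{ij}$ and $F_{ij}$ be the fluxes of $u$ through $\partial B(\xi_i,r_{ij})$, with $\beta=1$.

We say that the tower $i$ is \emph{isolated beyond the level} $J\ge0$ if the following conditions hold:
\begin{itemize}
\item the ball $\overline{B(\xi_i,r_{iJ})}$ contains no point $\xi_k$ with $k\ne i$ and $k\le I$;
\item the functions $[c_{kl}\cdot Z]_{kl}$ with $k\ne i$ vanish in this ball;
\item $u\le2K_2\cB_i$ in $B(\xi_i,4\mu_{i,J+1})$.
\end{itemize}
In this case, Lemma~\ref{Lem6} applies at every level $j>J$, and $\overline u_{ij}=\widetilde u_{ij}$ on the support of $Z$. By \eqref{Poh}, we then have
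\begin{equation}\label{Bal}
G_{ij}=\mu_{ij}(F_{ij}-F_{i,j-1})\quad\text{and}\quad D_{ij}=P_{i,j-1}-P_{ij}\quad\text{for all }j>J.
\end{equation}

We will take $T_i:=L_*L_i$, where the constants $L_i\ge2$ are chosen in Lemma~\ref{Lem10}. We require $\lambda_i$ to be so small that
\begin{equation}\label{Small2}
L_*(T_i\eps_i)^{1+1/\gamma}<\frac{\eps_i}{L_*T_i}.
\end{equation}

\begin{lemma}\label{Lem9}
Assume that the tower $i$ of an equilibrium is isolated beyond the level $J$, that $(i,j)$ is free for all $j\le J$, and that
\begin{equation}\label{Lem9Eq1}
\eps_i/L_i<P_{iJ}<L_i\eps_i\quad\text{and}\quad\mu_{i,J+1}|F_{iJ}|<\frac{\eps_i}{L_*T_i}.
\end{equation}
Then $(i,j)$ is free for all $j$, and $P_{ij}=P_{iJ}$ for all $j\ge J$.
\end{lemma}

\proof[Proof of Lemma~\ref{Lem9}]
Let $j>J$. By \eqref{Free} and \eqref{Bal}, the second equation in \eqref{Equil2} reads
$$e_{ij}=\Pi(e_{ij}+P_{iJ}-P_{ij}).$$
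If $e_{ij}=T_i\eps_i$, then \eqref{Lem6Eq1} gives $P_{ij}\ge L_i\eps_i>P_{iJ}$. If $e_{ij}=\eps_i/T_i$, then it gives $P_{ij}\le\eps_i/L_i<P_{iJ}$. Both cases contradict the equation. Hence $e_{ij}$ is an interior point, and $P_{ij}=P_{iJ}$.

Next, we have $\mu_{ij}|F_{i,j-1}|<\eps_i/(L_*T_i)$. This is \eqref{Lem9Eq1} if $j=J+1$, and it follows from \eqref{Lem6Eq1} and \eqref{Small2} otherwise. Suppose that $|z_{ij}|=1$. Then \eqref{Lem6Eq2} and \eqref{Bal} give $G_{ij}\cdot z_{ij}>0$. On the other hand, the first equation in \eqref{Equil2} means that $G_{ij}=-sz_{ij}$ for some $s\ge0$. This is a contradiction.
\endproof

\begin{lemma}\label{Lem10}
The constants $L_i$ and $\lambda_i$ can be chosen so that, for every $I\ge2$, every equilibrium of order $I$ has the following properties. All pairs $(i,j)$ are free, so that $-\Delta_pu=u^q$ in $\R^n$, and for each $i\le I$, the flux $P$ of $u$ through small spheres centered at $\xi_i$ lies in $(\eps_i/L_i,L_i\eps_i)$.
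\end{lemma}

\proof[Proof of Lemma~\ref{Lem10}]
We argue by induction on $I$. Let $I=2$. Outside $B(\xi_1,4\lambda_1)\cup B(\xi_2,4\lambda_1)$, we have $-\Delta_pu=u^q$ and, by \eqref{Bounds},
$$u\asymp\lambda_1^{\gamma/p}\big(|x-\xi_1|^{-\gamma}+|x-\xi_2|^{-\gamma}\big).$$
We apply the second case of Lemma~\ref{Lem4} with $A=\lambda_1^{\gamma/p}$, $r=1$ and a universal $K$, and we let $L_1=L_2$ be the resulting constant $L$. For small $\lambda_1$, both towers are isolated beyond the level $0$ and satisfy \eqref{Lem9Eq1} with $J=0$. Lemma~\ref{Lem9} gives the conclusion.

Assume now that the constants of the first $I$ towers have been chosen, and let $i:=I+1$. By \eqref{Bounds} and \eqref{EqH}, every equilibrium of order $i$ satisfies
\begin{equation}\label{Lem10Eq1}
\frac{1+|y|^{-\gamma}}{CH_i}\le u(\xi_i+r_{i0}y)\le CH_i\big(1+|y|^{-\gamma}\big)\quad\text{for }4\lambda_i^{1-1/p}<|y|<\lambda_i^{-1/(2p)}.
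\end{equation}
We let $L_i$ be the constant given by the first case of Lemma~\ref{Lem4} for $K=CH_i$. We claim that the conclusion holds at order $i$ for all small $\lambda_i$. Otherwise, there is a sequence of equilibria with $\lambda_i\to0$ for which it fails. By Lemma~\ref{Lem8}, we may assume that this sequence converges to an equilibrium of order $I$, to which the induction hypothesis applies.

We first consider the towers $k\le I$. Being free is an open condition. Hence each fixed pair $(k,j)$ is eventually free, and by \eqref{Free}, each fixed $c_{kj}$ eventually vanishes. The supports of the remaining functions $[c_{kj}\cdot Z]_{kj}$ shrink to $\xi_k$, and those of the tower $i$ shrink to $\xi_i$. Moreover, \eqref{Bounds} shows that $u\le2K_2\cB_k$ in a fixed neighborhood of $\xi_k$. We can therefore fix $J$ so large that all the towers $k\le I$ are eventually isolated beyond the level $J-1$, and hence also beyond the level $J$. The second inequality in \eqref{Lem9Eq1} then follows from \eqref{Lem6Eq1} and \eqref{Small2}. The first one eventually holds, by the $C^1$ convergence and the induction hypothesis. By Lemma~\ref{Lem9}, the conclusion eventually holds for all the towers $k\le I$. In particular, $c_{kj}=0$ for all $k\le I$ and $j\ge1$.

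It follows that the new tower $i$ is eventually isolated beyond the level $0$, and that $-\Delta_pu=u^q$ in the annulus described in \eqref{Lem10Eq1}. Lemma~\ref{Lem4}, with $A=1$ and $r=r_{i0}$, gives
$$\eps_i/L_i<P_{i0}<L_i\eps_i\quad\text{and}\quad\mu_{i1}|F_{i0}|\le L_i\lambda_i^{1-1/p}\eps_i.$$
Thus Lemma~\ref{Lem9} eventually applies to this tower as well, with $J=0$. This contradicts the choice of the sequence.
\endproof

\proof[Proof of Theorem~\ref{Th}]
The empty set is the singular set of $U$, which solves \eqref{Eq1} by \eqref{Eq2}. Suppose that a solution $u$ of \eqref{Eq1} has singular set $\{\xi\}$. Then $u\in W^{1,p}_{\loc}(\R^n\setminus\{\xi\})$ is a positive weak solution with a nonremovable singularity. By Yang~\cite[Theorem~1.2]{Yan}, such a solution satisfies $u\ge c|x-\xi|^{-a}$ in all of $\R^n\setminus\{\xi\}$, for some $c>0$ depending on $u$. This contradicts $u^\theta\in L^{p^*}(\R^n)$ for $\theta<1$.

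Now let $\Sigma$ have at least two points, and let $\{\xi_i\}$ be dense in $\Sigma$. For each $I\ge2$, Lemmas~\ref{Lem8} and~\ref{Lem10} provide a $p$--superharmonic solution $u_I$ of $-\Delta_pu=u^q$ in $\R^n$ which satisfies \eqref{Bounds} and $u_I^q\le\Lambda Q+\Theta$. Since $e_{ij}\ge\eps_i/T_i$, we have
\begin{equation}\label{Fow}
c\,\frac{\eps_i}{T_i}\,|x-\xi_i|^{-a}\le\cB_i(x)\le C|x-\xi_i|^{-a}\quad\text{for }|x-\xi_i|<\lambda_i.
\end{equation}
For $1\le t<p^*/q$, we have $\|U_{ij}^q\|_t=C_t\,\mu_{ij}^{a-n+n/t}$, and the exponent is positive. By \eqref{Small}, since $\lambda_i\le2^{-i}\lambda_1$ for $i\ge3$ and $e_{ij}\le1/2$, we get that
\begin{equation}\label{Sum}
\sum_{i,j}\|U_{ij}^q\|_t+\sum_i\|\Theta_i\|_t<\infty.
\end{equation}
These series converge uniformly with respect to the parameters, and their sums tend to $0$ as $\lambda_1\to0$.

By \eqref{Bounds}, \eqref{Fow} and (F3) after rescaling, $u_I$ is comparable to $|x-\xi_i|^{-a}$ near $\xi_i$, with $|\nabla u_I|=O(|x-\xi_i|^{-a-1})$. In the same way, $u_I$ is comparable to $|x|^{-\gamma}$ near infinity, with $|\nabla u_I|=O(|x|^{-\gamma-1})$. Let $s\in(0,1)$. We multiply the equation by $u_I^s$ and integrate over $B(0,R)\setminus\bigcup_{i\le I}B(\xi_i,r)$. The boundary terms are $O(r^{a(1-s)})$ and $O(R^{-\gamma s})$. Hence
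$$s\int_{\R^n}u_I^{s-1}|\nabla u_I|^p\,dx=\int_{\R^n}u_I^{q+s}\,dx.$$
By \eqref{Sum} with $t=1+s/q$, the right-hand side is bounded independently of $I$. Therefore $u_I^\theta$ is bounded in $D^{1,p}(\R^n)$ for $\theta=1-(1-s)/p$, and this exponent ranges over $(1-1/p,1)$.

If $\Sigma$ is finite, we take $u:=u_I$, where $I$ is the number of its points. Otherwise, we let $I\to\infty$. As in the proof of Lemma~\ref{Lem8}, it follows from (F2) and \eqref{Sum} that, along a subsequence, the parameters converge and $u_I$ converges a.e. to a $p$--superharmonic solution $u$ of $-\Delta_pu=u^q$ which satisfies \eqref{Bounds}. In both cases, $u$ solves \eqref{Eq1}, and $\int u^q$ is arbitrarily small if $\lambda_1$ is small.

The lower bounds in \eqref{Bounds} and \eqref{Fow} give \eqref{ThEq1}. Hence the singular set of $u$ contains every $\xi_i$, and so it contains $\Sigma$. Conversely, a point outside $\Sigma$ has a neighborhood which is at positive distance from $\Sigma$ and meets only finitely many of the balls $\Omega_k$. By \eqref{Bounds}, $u$ is bounded in this neighborhood. The singular set of $u$ is therefore exactly $\Sigma$.

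Suppose that $\xi_i$ is isolated in $\Sigma$. For $k>i$, the radius of $\Omega_k$ is at most $|\xi_k-\xi_i|/4$. Hence these balls all miss a fixed neighborhood of $\xi_i$, and \eqref{Bounds} and \eqref{Fow} give $u=O(|x-\xi_i|^{-a})$. Finally, if $\Sigma$ is compact, then $\bigcup_k\Omega_k$ is bounded, and \eqref{ThEq2} follows from \eqref{Bounds} and from (F3) after rescaling.
\endproof

\begin{remark}\label{Rem}
If $\Sigma$ is countable, then we may take $\{\xi_i\}=\Sigma$. In this case, \eqref{ThEq1} shows that every curve which tends to a point of $\Sigma$ has infinite length for the metric $u^{2p/(n-p)}dx^2$, as in the singular Yamabe problem. We make no such claim when $\Sigma$ is uncountable.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADGW} W. Ao, A. DelaTorre, M. d. M. Gonz\'alez, and J. Wei, \emph{A gluing approach for the fractional Yamabe problem with isolated singularities}, J. Reine Angew. Math. \textbf{763} (2020), 25--78.

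\bibitem{Aub} T. Aubin, \emph{Probl\`emes isop\'erim\'etriques et espaces de Sobolev}, J. Differential Geom. \textbf{11} (1976), 573--598.

\bibitem{CGS} L. A. Caffarelli, B. Gidas, and J. Spruck, \emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. \textbf{42} (1989), 271--297.

\bibitem{CheLin} C.-C. Chen and C.-S. Lin, \emph{Existence of positive weak solutions with a prescribed singular set of semilinear elliptic equations}, J. Geom. Anal. \textbf{9} (1999), 221--246.

\bibitem{DMMS} L. Damascelli, S. Merch\'an, L. Montoro, and B. Sciunzi, \emph{Radial symmetry and applications for a problem involving the $-\Delta_p(\cdot)$ operator and critical nonlinearity in $\R^N$}, Adv. Math. \textbf{265} (2014), 313--335.

\bibitem{DMS} M. Degiovanni, A. Musesti, and M. Squassina, \emph{On the regularity of solutions in the Pucci--Serrin identity}, Calc. Var. Partial Differential Equations \textbf{18} (2003), 317--334.

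\bibitem{DiB} E. DiBenedetto, \emph{$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations}, Nonlinear Anal. \textbf{7} (1983), 827--850.

\bibitem{GilSer} D. Gilbarg and J. Serrin, \emph{On isolated singularities of solutions of second order elliptic differential equations}, J. Analyse Math. \textbf{4} (1955/56), 309--340.

\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen, and O. Martio, \emph{Nonlinear potential theory of degenerate elliptic equations}, Oxford University Press, 1993.

\bibitem{Hor} W. A. Horn, \emph{Some fixed point theorems for compact maps and flows in Banach spaces}, Trans. Amer. Math. Soc. \textbf{149} (1970), 391--404.

\bibitem{KicVer} S. Kichenassamy and L. V\'eron, \emph{Singular solutions of the $p$-Laplace equation}, Math. Ann. \textbf{275} (1986), 599--615.

\bibitem{KM1} T. Kilpel\"ainen and J. Mal\'y, \emph{Degenerate elliptic equations with measure data and nonlinear potentials}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{19} (1992), 591--613.

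\bibitem{KM2} T. Kilpel\"ainen and J. Mal\'y, \emph{The Wiener test and potential estimates for quasilinear elliptic equations}, Acta Math. \textbf{172} (1994), 137--161.

\bibitem{LiZha} W. Li and H. Zhang, \emph{Singular Yamabe metrics on complements of closed sets}, arXiv:2610.21963 (2026).

\bibitem{Lie} G. M. Lieberman, \emph{Boundary regularity for solutions of degenerate elliptic equations}, Nonlinear Anal. \textbf{12} (1988), 1203--1219.

\bibitem{MazPac1} R. Mazzeo and F. Pacard, \emph{A construction of singular solutions for a semilinear elliptic equation using asymptotic analysis}, J. Differential Geom. \textbf{44} (1996), 331--370.

\bibitem{MazPac2} R. Mazzeo and F. Pacard, \emph{Constant scalar curvature metrics with isolated singularities}, Duke Math. J. \textbf{99} (1999), 353--418.

\bibitem{Pac} F. Pacard, \emph{Solutions with high dimensional singular set, to a conformally invariant elliptic equation in $\R^4$ and in $\R^6$}, Comm. Math. Phys. \textbf{159} (1994), 423--432.

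\bibitem{Pet} V. I. Petviashvili, \emph{Equation of an extraordinary soliton}, Soviet J. Plasma Phys. \textbf{2} (1976), 257--258.

\bibitem{PhuVer} N. C. Phuc and I. E. Verbitsky, \emph{Quasilinear and Hessian equations of Lane--Emden type}, Ann. of Math. (2) \textbf{168} (2008), 859--914.

\bibitem{Sch} R. Schoen, \emph{The existence of weak solutions with prescribed singular behavior for a conformally invariant scalar equation}, Comm. Pure Appl. Math. \textbf{41} (1988), 317--392.

\bibitem{Sci} B. Sciunzi, \emph{Classification of positive $D^{1,p}(\R^N)$-solutions to the critical $p$-Laplace equation in $\R^N$}, Adv. Math. \textbf{291} (2016), 12--23.

\bibitem{Tal} G. Talenti, \emph{Best constant in Sobolev inequality}, Ann. Mat. Pura Appl. (4) \textbf{110} (1976), 353--372.

\bibitem{Tol} P. Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations \textbf{51} (1984), 126--150.

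\bibitem{TruWan} N. S. Trudinger and X.-J. Wang, \emph{On the weak continuity of elliptic operators and applications to potential theory}, Amer. J. Math. \textbf{124} (2002), 369--410.

\bibitem{Vet} J. V\'etois, \emph{A priori estimates and application to the symmetry of solutions for critical $p$-Laplace equations}, J. Differential Equations \textbf{260} (2016), 149--161.

\bibitem{Yan} H. Yang, \emph{Asymptotic behavior of solutions to the critical $p$-Laplace equation near isolated singularities}, arXiv:2611.09440 (2026).

\bibitem{Zha} Y. R.-Y. Zhang, \emph{Critical $p$-Laplace equations with monotone coefficients: Liouville classification and a Schoen-type Harnack inequality}, arXiv:2608.09113 (2026).

\end{thebibliography}

\end{document}
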